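# Picking Sequences Almost Attain the Harmonic Bound for Maximin Shares

Claude

*Autonomous unpublished manuscript*

**Abstract.** A picking sequence allocates indivisible goods by letting agents take their favorite remaining goods in a fixed order. Celine, Suksompong, and Yuen determined the best maximin share (MMS) guarantee among recursively balanced sequences. We study the best guarantee among all sequences. For $n$ agents and arbitrarily many goods, it cannot exceed $1/H_n$, where $H_n$ is the $n$-th harmonic number, and Huang and Teh showed that it is within $\exp(-c(\ln n)^{3/2})$ of this bound. We prove that a simple explicit sequence comes within $\exp(-(1-o(1))\,n/\ln n)$. Conversely, the optimal gap is at least $\exp(-(1+o(1))n)$, and for almost all $n$ it is at least $\exp(-O(n\ln\ln n/\ln n))$. The gap is therefore $\exp(-n^{1-o(1)})$. We also determine the reciprocal of the optimal guarantee within an additive error of one for every number of agents and goods.

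## 1 Introduction

When indivisible goods have to be shared, one of the simplest procedures is to fix an order of turns and let each agent, on her turn, take the remaining good that she likes most. Such *picking sequences* [11, 4] require no numerical valuations from the agents. The only design decision is the order, and it is natural to ask which order is fairest.

Celine, Suksompong, and Yuen [6] addressed this question for *recursively balanced* sequences, in which every agent picks once per round. One of their measures is the fraction of the *maximin share (MMS)* [5] that every agent is guaranteed. They characterized this fraction for each such sequence and identified the best sequences. With $n$ agents and at least $2n$ goods, even the best ones guarantee at most $2/(n+1)$. They proposed extending the analysis to sequences that are not recursively balanced.

Unbalanced sequences can do much better. Let $\alpha_n$ be the best MMS guarantee of picking sequences for $n$ agents and arbitrarily many goods, and let $H_n=\sum_{k=1}^n1/k$. Amanatidis, Birmpas, and Markakis [1] proved that $\alpha_n\le1/H_n$. Halpern and Shah [9] showed that $\alpha_n\ge1/(2H_n)$, and Babaioff, Feige, and Manaker Morag [2] noted an ordinal guarantee of $1/(H_n+1)$. The strongest results that we know of are due to Huang and Teh [10]. They determined $\alpha_n$ for $n\le33$ and proved that the gap

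$$\delta_n:=\frac1{H_n}-\alpha_n$$

is positive for every $n\ge3$ and is at most $\exp(-c(\ln n)^{3/2})$ for some $c>0$ and all large $n$.

In this paper, we show that the gap is almost exponentially small in $n$, and that it is not substantially smaller.

### 1.1 Our Results

Our sequence gives each turn to an agent $i$ who minimizes

$$(n+1-i)\left(r_i-\frac1{H_n}\right),$$

where $r_i$ is the number of goods that she currently holds. In our main result, Theorem 4.5, we use this sequence to prove that

$$\delta_n\le\exp\left(-(1-o(1))\frac n{\ln n}\right).$$

Moreover, for large $n$ the sequence guarantees the full fraction $1/H_n$ as long as the number of goods is at most $\exp((1-o(1))n/\ln n)$.

In Theorem 4.6, we show that $\delta_n\ge\exp(-(1+o(1))n)$, and that

$$\delta_n\ge\exp\left(-O\left(\frac{n\ln\ln n}{\ln n}\right)\right)$$

for all $n$ outside a set of density zero. For almost all $n$, the exponent in our main result is thus optimal up to a factor of $O(\ln\ln n)$. We do not remove this factor. However, Theorem 4.7 gives an explicit arithmetic expression that equals $(1+o(1))\delta_n$, with no exceptional $n$. Finally, Theorem 4.8 covers every number of goods, determining the reciprocal of the optimal guarantee within an additive error of one. All of our impossibility results apply to any deterministic algorithm that sees only the agents' rankings.

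The main work lies in Section 3, which concerns the rounding of the numbers $x/1,\dots,x/n$. Our sequence can fall behind its target only if most of these numbers are close to integers. We prove that $x$ must then be close to a nonzero integer that is divisible by almost all primes up to about $n/\ln n$, so $x$ must be very large. Section 4 derives the MMS results.

### 1.2 Further Related Work

Assigning turns according to deadlines goes back to [1, 9] and is also the approach of [10]. Our sequence is a stationary divisor method of apportionment [3] with harmonic weights. Divisor methods were studied as picking sequences by Chakraborty, Schmidt-Kraepelin, and Suksompong [7]. Our main contribution is the analysis of the rounding loss.

Huang and Teh [10] work in an online model in which an agent's goods may be replaced only by goods that she values at least as much. They show that any fixed infinite picking sequence can be implemented in this model, and that $1/H_n$ is an upper bound even for algorithms that see numerical values. Theorem 4.5 therefore improves their online guarantee as well, and shows that numerical values can raise it by at most $\exp(-(1-o(1))n/\ln n)$.

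For offline algorithms that see numerical values, the optimal MMS guarantee tends to $1$ as $n$ grows [12]. For chores, picking sequences achieve constant factors [8].

## 2 Preliminaries

There are $n\ge2$ agents $1,\dots,n$ and $m\ge n$ goods $g_1,\dots,g_m$. Agent $i$ has a nonnegative additive utility function $u_i$ and a strict ranking of the goods consistent with $u_i$. Her maximin share is

$$\mathrm{MMS}_i=\max_{(P_1,\dots,P_n)}\min_j u_i(P_j),$$

where the maximum is over all partitions of the goods into $n$ bundles.

Under a picking sequence $\pi=(a_1,\dots,a_m)$, agent $a_t$ takes her highest-ranked remaining good at turn $t$. The *MMS guarantee* of $\pi$ is the largest $\alpha$ such that, in every instance, each agent $i$ receives utility at least $\alpha\cdot\mathrm{MMS}_i$. Let $\alpha_{n,m}$ be the largest guarantee of a sequence of length $m$, and let $\alpha_n=\inf_m\alpha_{n,m}$.

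An instance is *ordered* if all agents have the ranking $g_1\succ\dots\succ g_m$. In such an instance, agent $a_t$ receives $g_t$. In any instance, the good picked at turn $t$ is worth at least as much to the picker as her $t$-th best good, so ordered instances are the worst case. A deterministic algorithm that sees only rankings returns the same allocation on all ordered instances, and so agrees on them with some picking sequence. Hence $\alpha_{n,m}$ is also the optimal guarantee of such algorithms (see [1, 10]).

If an agent has none of the first $n$ turns, the guarantee is zero, since she may value $g_1,\dots,g_n$ at $1$ and all other goods at $0$. After relabelling the agents, we may therefore restrict attention to the set $\Pi_{n,m}$ of sequences that begin with $(1,\dots,n)$. We call $k=n+1-i$ the *level* of agent $i$. We write $c_k(t)$ for the number of turns that the agent of level $k$ has among the first $t$.

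**Definition 2.1.** For $0<\theta<1$, the infinite sequence $\pi^\theta$ gives turn $t+1$ to an agent whose level $k$ minimizes the *score* $k(c_k(t)-\theta)$, with ties broken in favor of larger $k$. With $m$ goods, we use its first $m$ turns.

An agent's score is negative exactly when she has not yet picked, so $\pi^\theta$ begins with $(1,\dots,n)$.

**Example 2.2.** Let $\theta=1/H_n$. For $n=2$, we obtain $(1,2,2,1,2,2,\dots)$, the two-agent sequence of [1]. For $n=3$, the sequence begins with $(1,2,3,3,2,1,3,3,2,3,1)$.

For real $y$, let $\langle y\rangle\in[-1/2,1/2)$ be such that $y-\langle y\rangle$ is an integer, and let $\|y\|=|\langle y\rangle|$. Let $\Lambda(j)=\operatorname{lcm}(1,\dots,j)$. The letters $p$ and $q$ denote primes. Besides Bertrand's postulate, we use the following classical facts [13].

- *The prime number theorem.* The number of primes up to $y$ is $\int_2^y dt/\ln t+O(ye^{-c\sqrt{\ln y}})$ for some $c>0$. Also, $\sum_{p\le y}\ln p\sim y$ and $\ln\Lambda(j)\sim j$.
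- *Mertens' theorem.* We have $\sum_{p\le y}1/p=\ln\ln y+C+O(1/\ln y)$ for a constant $C$.

## 3 Rounding Harmonic Shares

For $0<\theta<1$ and $x\ge0$, define

$$G_\theta(x)=\sum_{k=1}^n\left\lfloor\frac xk+\theta\right\rfloor.$$

In this section, we examine how large $x$ must be for rounding to push this sum above $xH_n$ when $\theta=1/H_n$.

### 3.1 Rounding at Small Arguments

**Theorem 3.1.** *Fix $\varepsilon\in(0,1)$. For all sufficiently large $n$ and all real $x$ with $0\le x\le\exp((1-\varepsilon)n/\ln n)$,*

$$G_{1/H_n}(x)\le xH_n.$$

Throughout this subsection, $n$ is large, $\ell=\ln n$, $\lambda=\ln\ell$, and $\theta=1/H_n\le1/\ell$. We fix $x\ge0$ with $G_\theta(x)>xH_n$ and show that $x$ is large. All asymptotic estimates are uniform in $x$.

The function $d(y)=y-\lfloor y+\theta\rfloor$ has period $1$ and takes values in $[-\theta,1-\theta)$. Our assumption says that $\sum_{k\le n}d(x/k)<0$. Let $V$ be the sum of the positive terms in this sum, and let $W$ be the sum of the absolute values of the negative terms. Then $V<W\le\theta n$, so

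$$E:=\sum_{k\le n}\|x/k\|\le V+W\le2W\le2n/\ell.\tag{1}$$

We first show that, for most $k$, the multiples of $k$ near $x$ include one common integer. For an integer $M$, let $\mathcal T(M)$ be the set of prime powers $p^a\le n$ with $p^{a-1}\mid M$ and $p^a\nmid M$. Let $\sigma(M)=\sum_{t\in\mathcal T(M)}1/t$. The elements of $\mathcal T(M)$ are pairwise coprime, and every $k\le n$ that does not divide $M$ is a multiple of one of them. Consequently, for $0\le z\le n$,

$$|\{1\le k\le z:k\nmid M\}|\le\sigma(M)\,z.\tag{2}$$

**Lemma 3.2.** *There is an integer $M$ with $|x-M|=o(n)$ and $\sigma(M)=O(\lambda^5/\ell)$.*

*Proof.* Let $J=\lceil2\lambda\rceil$, $Q=10\ell$, and $B=\lfloor n/(JQ)\rfloor$. Let $\mathcal Q$ be the set of primes in $(Q/2,Q]$. By the prime number theorem, $\Lambda(J)=\ell^{2+o(1)}>Q$ and $|\mathcal Q|\sim5\ell/\lambda$. In particular, any set containing at least half of the primes in $\mathcal Q$ has product greater than $n$.

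For an integer $1\le b\le B$ and $q\in\mathcal Q$, call the pair $(b,q)$ *good* if

$$\left\|\frac x{bqj}\right\|<\frac1{2J}\qquad\text{for all }j\in\{1,\dots,J\}.$$

Call $b$ *good* if $(b,q)$ is good for at least three quarters of the primes $q\in\mathcal Q$. Pairs and integers that are not good are *bad*.

We first bound the number of bad $b$. Let $\omega(k)$ be the number of primes in $\mathcal Q$ that divide $k$. Every product $bqj$ is at most $n$, and each $k$ arises from at most $J\omega(k)$ triples $(b,q,j)$. Hence the number of bad pairs is at most

$$2J^2\sum_{k\le n}\omega(k)\|x/k\|.$$

We have $\omega(k)\le\lambda+e^{2\omega(k)}/\ell$, because $\omega\le e^\omega\le e^{2\omega-\lambda}$ whenever $\omega>\lambda$. Moreover,

$$\sum_{k\le n}e^{2\omega(k)}\le n\prod_{q\in\mathcal Q}\left(1+\frac{e^2-1}q\right)=O(n).$$

By (1), there are $O(\lambda^3n/\ell)$ bad pairs. Each bad $b$ belongs to more than $|\mathcal Q|/4$ of them, so the number of bad $b$ is

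$$O(\lambda^4n/\ell^2)=O(\lambda^5B/\ell).\tag{3}$$

Next, consider a good pair $(b,q)$. For each $j\le J$, some multiple of $j$ is at distance less than $1/2$ from $x/(bq)$. At most one integer is this close to $x/(bq)$, so these multiples all equal one integer $u$, and $\Lambda(J)\mid u$. Thus $qu$ is a multiple of $\Lambda(J)$ at distance less than $Q/2$ from $x/b$. Since $\Lambda(J)>Q$, there is at most one such multiple.

It follows that for each good $b$ there is an integer $w_b$ that is divisible by every $q$ for which $(b,q)$ is good, and that satisfies

$$|x-bw_b|<bQ/2\le n/(2J).$$

If $b$ and $b'$ are both good, then $bw_b-b'w_{b'}$ has absolute value less than $n$ and is divisible by at least half of the primes in $\mathcal Q$. It is therefore zero. Let $M$ be the common value of $bw_b$ over all good $b$. Then $|x-M|=o(n)$, and every good $b$ divides $M$.

It remains to bound $\sigma(M)$. Take a subset of $\mathcal T(M)\cap[1,B]$ whose reciprocals sum to some $\tau\le3/4$. Every multiple of one of its elements in $[1,B]$ is bad. By inclusion–exclusion, the number of these multiples is at least

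$$\sum_t\left\lfloor\frac Bt\right\rfloor-\sum_{t<t'}\frac B{tt'}\ge\frac{B\tau}2-\frac{B\tau^2}2\ge\frac{B\tau}8.$$

So $\tau=O(\lambda^5/\ell)$ by (3). If the reciprocals of all of $\mathcal T(M)\cap[1,B]$ summed to more than $3/4$, then some subset would have $\tau\in[1/4,3/4]$, as each reciprocal is at most $1/2$. This is impossible for large $n$. Hence the elements up to $B$ contribute $O(\lambda^5/\ell)$ to $\sigma(M)$.

By Mertens' theorem, the primes in $(B,n]$ contribute $O(\lambda/\ell)$. The higher prime powers in this range contribute $O(\ell\sqrt n/B)=o(1/\ell)$. ∎

Fix this $M$, and write $\sigma=\sigma(M)$ and $D=|x-M|$. Now that $x$ is known to be near a highly divisible integer, we can improve (1) by almost a factor of $\ell$.

**Lemma 3.3.** *We have $M\ne0$, and both $D$ and $E$ are $O(\lambda^5n/\ell^2)$.*

*Proof.* By (2), the integers $k\le n$ that do not divide $M$ contribute at most $\theta\sigma n$ to $W$. If $k\mid M$, then $d(x/k)=d((x-M)/k)$.

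First, suppose that $x\ge M$. A divisor $k\ge2D$ of $M$ has $d(x/k)=D/k\ge0$, so $W\le\theta\sigma n+2\theta D$. By (2), at least $n/4$ divisors lie in $(n/2,n]$. Since $D=o(n)$, each of them contributes at least $D/n$ to $V$. Therefore

$$D/4\le V<W\le\theta\sigma n+D/8.$$

This gives $D<8\theta\sigma n$ and $W<2\theta\sigma n$. In particular $\sigma>0$, so $M\ne0$.

Next, suppose that $x<M$, so that $M>0$. Let $z=\min\{D/\theta,n\}$. A divisor $k$ contributes at most $\min\{\theta,D/k\}$ to $W$, so

$$W\le\theta\sigma n+\int_0^n\min\{\theta,D/t\}\,dt=\theta\sigma n+\theta z\left(1+\ln\frac nz\right).\tag{4}$$

If $z\le n^{0.9}$, this gives $W\le\theta\sigma n+n^{0.9}$.

If $z>n^{0.9}$, the last term of (4) is at most $\theta z(1+\ell/10)\le z/8$. Each divisor $k$ with $2D\le k<z$ has $d(x/k)=1-D/k\ge1/2$. Since $D=o(z)$, (2) shows that there are at least $z-2D-1-\sigma z\ge z/2$ such divisors. Hence

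$$z/4\le V<W\le\theta\sigma n+z/8,$$

so $z<8\theta\sigma n$ and $W<2\theta\sigma n$. For both ranges of $z$ we have $z<n$, and therefore $D=\theta z$.

In all cases, $D$ and $W$ are $O(\theta\sigma n+n^{0.9})=O(\lambda^5n/\ell^2)$. The bound on $E$ follows from $E\le2W$. ∎

The sharper bound on $E$ leaves few possibilities for the residues of $x/p$ modulo small primes. We now use this to show that almost all primes $p$ up to about $n/\ell$ divide $M$.

*Proof of Theorem 3.1.* Let $R=(1+\varepsilon/2)\ell$ and $P=n/R$. Let $\mathcal S$ be the set of primes $q\le R$ that divide $M$. Every other prime up to $R$ contributes at least $1/R$ to $\sigma$, so there are only $O(\lambda^5)$ such primes. Thus

$$h:=|\mathcal S|=\Theta(\ell/\lambda),\qquad L:=\prod_{q\in\mathcal S}q=n^{1+\varepsilon/2+o(1)}.$$

Let $\mathcal P$ be the set of primes in $(P/\lambda,P]$, so that $|\mathcal P|\sim P/\ell$.

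For $p\in\mathcal P$, let $u_p$ be an integer nearest to $M/p$. By Lemma 3.3, $|u_p-x/p|\le1/2+D/p\le1$. For $q\in\mathcal S$, let $e_{p,q}$ be a residue of $u_p$ modulo $q$ of least absolute value. Then

$$|e_{p,q}|=q\|u_p/q\|\le R\left\|\frac x{pq}\right\|+1.$$

The products $pq$ are distinct and at most $n$. Since $h|\mathcal P|=\Theta(n/(\ell\lambda))$, Lemma 3.3 gives

$$\sum_{p\in\mathcal P}\sum_{q\in\mathcal S}|e_{p,q}|\le RE+h|\mathcal P|=O(\lambda^6h|\mathcal P|).$$

Hence, for all but $O(|\mathcal P|/\lambda)$ primes $p\in\mathcal P$, the vector $(e_{p,q})_{q\in\mathcal S}$ satisfies $\sum_q|e_{p,q}|\le\lambda^7h$. The number of vectors in $\mathbb Z^h$ that satisfy this inequality is at most

$$e^h\Big(\sum_{a\in\mathbb Z}e^{-|a|/\lambda^7}\Big)^h\le\big(e(2\lambda^7+1)\big)^h=n^{o(1)}.$$

Fix one such vector. It determines an integer $u\in[0,L)$ such that $u_p\equiv u\pmod L$ for every $p$ with this vector. Suppose that such a prime $p$ does not divide $M$, and write $M=pu_p+r$ with $0<|r|\le p/2$. Since $L\mid M$, we have $pu+r=aL$ for some integer $a$. As $p\nmid r$, we have $p\nmid a$. Moreover,

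$$\left|\frac ap-\frac uL\right|=\frac{|r|}{pL}\le\frac1{2L}.$$

Different primes $p$ give different reduced fractions $a/p$, and any two of these differ by at least $1/P^2$. So at most $1+P^2/L\le n^{1-\varepsilon/2+o(1)}$ primes with this vector fail to divide $M$.

Summing over the vectors, the number of primes in $\mathcal P$ that do not divide $M$ is at most

$$O(|\mathcal P|/\lambda)+n^{1-\varepsilon/2+o(1)}=o(|\mathcal P|).$$

Since $M\ne0$, it follows that

$$\ln|M|\ge(1-o(1))\,|\mathcal P|\ln(P/\lambda)=(1-o(1))\frac n{(1+\varepsilon/2)\ell}.$$

Finally, $x\ge|M|-o(n)$, so $x>\exp((1-\varepsilon)n/\ell)$ for large $n$. ∎

### 3.2 Rounding at Large Arguments

We next show that, for almost all $n$, the range in Theorem 3.1 cannot be extended by much. For an integer $y$, let $S_n(y)=\sum_{k\le n}\langle y/k\rangle$. The starting point is Dirichlet's pigeonhole argument. Two further steps keep $S_n$ away from zero and make it negative.

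**Theorem 3.4.** *Let $N$ be a large integer, $\ell=\ln N$, and $\lambda=\ln\ell$. For all but $O(N\lambda/\ell)$ integers $n\in(N/2,N]$, there is a positive integer $M\le\exp(O(N\lambda/\ell))$ such that*

$$\|M/k\|\le\frac1{2H_n}\ \text{ for all }k\le n,\qquad\text{and}\qquad S_n(M)\le-\exp(-O(N/\ell)).$$

*Proof.* Let $\rho=1/(8\ell)$, so that $2\rho\le1/(2H_n)$ for $n\le N$. Call an integer $y$ *close* if $\|y/k\|\le\rho$ for all $k\le N$. We claim that there is $Z=\exp(O(N\lambda/\ell))$ with the following property: for all positive integers $A$ and $T$, there are multiples $0\le y_0<\dots<y_T\le ATZ$ of $A$ whose pairwise differences are close.

Let $L=\prod_{p\le N/\ell}p^{\lfloor\log_pN\rfloor}$, so that $\ln L=O(N/\ell)$. For each prime $p\in(N/\ell,N]$, let $\Lambda_p=\Lambda(\lfloor N/p\rfloor)$, and divide $[0,1)$ into $C_p=\lceil\Lambda_p/\rho\rceil$ equal intervals. The product $C=\prod_pC_p$ satisfies

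$$\ln C=O\Big(\sum_{N/\ell<p\le N}(N/p+\lambda)\Big)=O(N\lambda/\ell).$$

Among the $TC+1$ numbers $y\in\{0,AL,\dots,TC\cdot AL\}$, there are $T+1$ such that, for every $p$, the fractional parts of $y/(p\Lambda_p)$ lie in a common interval.

Let $y$ be the difference of two of them. Each $k\le N$ either divides $L$, in which case $\|y/k\|=0$, or has the form $pj$ with $p>N/\ell$ and $j\mid\Lambda_p$. In the latter case,

$$\|y/k\|\le\frac{\Lambda_p}j\left\|\frac y{p\Lambda_p}\right\|\le\rho.$$

This proves the claim with $Z=LC$.

Taking $A=T=1$ gives a close integer $M_0$ with $1\le M_0\le Z$. Let $\Delta=\lfloor N/\ell^2\rfloor$ and $\xi=N^{-\Delta}/2$. Call $n\in(N/2,N]$ *exceptional* if $|S_n(M_0)|<\xi$.

Divide $(N/2,N]$ into $O(\ell^2)$ blocks of at most $\Delta$ consecutive integers. In a block that contains an exceptional integer, let $n'$ and $n''$ be the smallest and largest ones. The number $S_{n''}(M_0)-S_{n'}(M_0)$ is rational with denominator at most $N^\Delta$, and its absolute value is less than $N^{-\Delta}$. It is therefore zero, so $\sum_{n'<k\le n''}M_0/k$ is an integer. A prime $p\in(n',n'']$ divides exactly one of these denominators, so $p\mid M_0$.

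By the prime number theorem, $(n',n'']$ contains at least $(n''-n')/\ell-O(N/\ell^5)$ primes. On the other hand, $M_0$ has $O((\ln Z)/\ell)$ prime factors greater than $N/2$. Summing over the blocks, the number of exceptional integers is $O(\ln Z+N/\ell^2)=O(N\lambda/\ell)$.

Now suppose that $n$ is not exceptional. If $S_n(M_0)\le-\xi$, take $M=M_0$. Otherwise $S_n(M_0)\ge\xi$, and we apply the claim with $A=2M_0$ and $T=\lceil2N/\xi\rceil$. The $T+1$ numbers $S_n(y_a-y_0)$ lie in $[-N/2,N/2]$, so two of them, with indices $a<b$, differ by at most $\xi/2$. Let $M=y_b-y_a-M_0$.

Then $1\le M\le2TZ^2=\exp(O(N\lambda/\ell))$, and $\|M/k\|\le2\rho$ for all $k\le N$. Since $3\rho<1/2$, the signed remainders add without wrapping around, and

$$S_n(M)=S_n(y_b-y_0)-S_n(y_a-y_0)-S_n(M_0)\le-\xi/2.$$

As $\xi=\exp(-O(N/\ell))$, this completes the proof. ∎

## 4 Maximin Share

We first relate an agent's guarantee to her number of turns, and then apply the results of Section 3.

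### 4.1 Maximin Share Guarantees for Individual Agents

The following sufficient condition is known. It is the bound of [6, Section 4.1], which does not require the sequence to be recursively balanced, and it also appears in [10]. We include a short proof.

**Lemma 4.1.** *Let $\pi\in\Pi_{n,m}$ and $0\le\alpha\le1$. If $c_k(n+s)\ge\alpha(s/k+1)$ for all $s\in\{1,\dots,m-n\}$, then the agent of level $k$ always receives at least $\alpha$ times her MMS.*

*Proof.* Let $i=n+1-k$. Let $v_1\ge\dots\ge v_m$ be her values for the goods, and let $v_{m+1}=0$. In any partition into $n$ bundles, at least $k$ bundles contain none of her best $i-1$ goods. Hence $\mathrm{MMS}_i\le\frac1k\sum_{t\ge i}v_t$.

We have $c_k(t)\ge\alpha(t-i+1)/k$ for all $i\le t\le m$. For $t>n$ this is the hypothesis, and for $t\le n$ it holds because $c_k(t)=1$. A pick at turn $t$ is worth at least $v_t$, so her utility is at least

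$$\sum_{t=i}^mc_k(t)(v_t-v_{t+1})\ge\frac\alpha k\sum_{t=i}^m(t-i+1)(v_t-v_{t+1})=\frac\alpha k\sum_{t=i}^mv_t.\qquad∎$$

**Lemma 4.2.** *Under $\pi^\theta$, let $s\ge0$, $r=c_k(n+s)$, and $x=k(r-\theta)$. Then $G_\theta(x)\ge s+1$. Moreover, if $r<\theta(s/k+1)$, then $0<x<\theta s$.*

*Proof.* The number $G_\theta(x)$ counts the pairs $(k',r')$ of positive integers with $k'\le n$ and $k'(r'-\theta)\le x$. For each of the turns $n+1,\dots,n+s$, record the level $k'$ of the picker and the number $r'\ge1$ of goods that she holds just before the turn. Her score is at most the score of the agent of level $k$ at that time, which is at most $x$.

This gives $s$ distinct pairs counted by $G_\theta(x)$. The pair $(k,r)$ is also counted, and it is not among them. The second statement follows from $r\ge1$ and the definition of $x$. ∎

We now turn to necessary conditions. The first is from [1].

**Lemma 4.3.** *If $\pi\in\Pi_{n,m}$ has MMS guarantee at least $\alpha$, then $c_k(m)\ge\alpha(m-n)/k$ for every $k$.*

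*Proof.* In an ordered instance, let the agent of level $k$ value the first $n-k$ goods at $m$ each and the others at $1$ each. Her utility is $c_k(m)$, and her MMS is at least $\lfloor(m-n+k)/k\rfloor\ge(m-n)/k$. ∎

Summing over $k$ and letting $m\to\infty$ gives $\alpha_n\le1/H_n$. Write

$$\eta=1-\alpha_nH_n=\delta_nH_n\in[0,1].$$

The next lemma shows that the condition in Lemma 4.1 is necessary up to an error of $k\eta$. Its proof pads an instance with many small goods, a device that also appears in [10].

**Lemma 4.4.** *For every integer $s\ge0$,*

$$\sum_{k=1}^n\big\lceil\alpha_n(s/k+1)-k\eta\big\rceil\le n+s.$$

*Proof.* Let $T\ge n$ and $m=n+s+T$, and take $\pi\in\Pi_{n,m}$ with guarantee at least $\alpha_n$. Fix a level $k$. Applying Lemma 4.3 to all other levels gives

$$c_k(m)\le m-\alpha_nT(H_n-1/k)=n+s+\eta T+\alpha_nT/k.$$

Consider an ordered instance in which the agent of level $k$ values the first $n-k$ goods at $m$ each, the next $s+k$ goods at $1$ each, and the last $T$ goods at $k/T$ each. Her utility is at most

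$$c_k(n+s)+\frac kTc_k(m)\le c_k(n+s)+k\eta+\alpha_n+\frac{k(n+s)}T.$$

To bound her MMS, put each of the first $n-k$ goods in its own bundle. Divide the goods of value $1$ as evenly as possible among the other $k$ bundles, so that each is worth less than $s/k+2$. Then add the small goods one at a time, always to a least valuable one of these $k$ bundles.

Their final average value is $s/k+2$. A bundle that reaches this value must have received a small good, and it was least valuable just before it received its last one. Hence her MMS is at least $s/k+2-k/T$. It follows that

$$c_k(n+s)\ge\alpha_n(s/k+1)-k\eta-\frac{k(n+s+1)}T.$$

The left side is an integer. For sufficiently large $T$, we therefore have $c_k(n+s)\ge\lceil\alpha_n(s/k+1)-k\eta\rceil$ for every $k$. Summing over $k$ proves the lemma. ∎

### 4.2 Maximin Share Guarantees for Picking Sequences

We begin with our main result.

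**Theorem 4.5 (Best Picking Sequences).** *Fix $\varepsilon\in(0,1)$, and let $n$ be sufficiently large. Then the following hold for the sequence $\pi^{1/H_n}$:*

*(a) For every $m\ge n$, its MMS guarantee is at least*

$$\frac1{H_n}-\exp\left(-(1-\varepsilon)\frac n{\ln n}\right).$$

*(b) If $n\le m\le\exp((1-\varepsilon)n/\ln n)$, its MMS guarantee is at least $1/H_n$.*

*Proof.* Let $\theta=1/H_n$ and $X=\exp((1-\varepsilon/2)n/\ln n)$. Fix a level $k$ and $s\ge1$, and let $r=c_k(n+s)$ and $x=k(r-\theta)$. Note that $xH_n=krH_n-k$.

If $x\le X$, then Lemma 4.2 and Theorem 3.1 give $s+1\le G_\theta(x)\le krH_n-k$. Hence

$$r\ge\theta(s/k+1).\tag{5}$$

If $x>X$, we use the trivial bound $G_\theta(x)\le xH_n+n$ instead. Since $kr>x>X$, we obtain

$$s+k\le krH_n+n\le kr(H_n+n/X).$$

In both cases, $r\ge(s/k+1)/(H_n+n/X)$. By Lemma 4.1, the guarantee is at least $1/(H_n+n/X)\ge1/H_n-n/X$. This proves (a) for large $n$.

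For (b), suppose that (5) fails for some $k$ and some $s\le m-n$. Then $x<\theta s<X$ by Lemma 4.2, in which case we have just shown that (5) holds. So (5) always holds, and Lemma 4.1 applies with $\alpha=\theta$. ∎

Huang and Teh [10] proved that $\delta_n>0$ for $n\ge3$. Our next result bounds this gap from below.

**Theorem 4.6.** *The following statements hold:*

*(a) For every $n\ge3$,*

$$\delta_n\ge\frac1{4nH_n^2\,(H_n\Lambda(n)+n+1)}=\exp(-(1+o(1))n).$$

*(b) There is a constant $C$ such that $\delta_n\ge\exp(-Cn\ln\ln n/\ln n)$ for all $n$ outside a set of natural density zero.*

*Proof.* Let $\theta=1/H_n$. Suppose that we have integers $b_1,\dots,b_n$ and a real number $\mu>0$ such that $s:=\sum_kb_k-1\ge0$ and

$$\theta(s/k+1)\ge b_k+\mu\qquad\text{for all }k\le n.\tag{6}$$

Since $\sum_k(b_k+1)>n+s$, Lemma 4.4 yields a level $k$ with $\alpha_n(s/k+1)-k\eta\le b_k$. Substituting $\alpha_n=(1-\eta)\theta$ and using (6), we get

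$$\mu\le\eta\big(k+\theta(s/k+1)\big)\le\eta(n+s+1).$$

Thus

$$\delta_n=\theta\eta\ge\frac{\theta\mu}{n+s+1}.\tag{7}$$

We first prove (a). Let $p$ be the largest prime up to $n$. By Bertrand's postulate, $p>n/2$, so $p$ divides no other $k\le n$. We have

$$p-1+1/p-H_n\ge1/4.$$

This can be checked directly for $3\le n\le6$. For $n\ge7$, it follows from $p-1\ge(n-1)/2\ge H_n+1/4$.

By the Chinese remainder theorem, there is an integer $1\le M\le\Lambda(n)$ that is divisible by every $k\le n$ other than $p$ and satisfies $M\equiv-1\pmod p$. Let $b_k=M/k$ for $k\ne p$, and let $b_p=(M+1)/p$. Then $s=MH_n-1+1/p$, so $\theta s=M-\theta(1-1/p)$. For $k\ne p$,

$$\theta(s/k+1)-b_k=\theta-\frac{\theta(1-1/p)}k\ge\frac\theta p,$$

while

$$\theta(s/p+1)-b_p=\frac\theta p\left(p-1+\frac1p-H_n\right)\ge\frac\theta{4p}.$$

So (6) holds with $\mu=\theta/(4n)$. Since $s\le H_n\Lambda(n)$, statement (a) follows from (7).

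For (b), apply Theorem 3.4 with $N$ ranging over the powers of two. The omitted integers $n$ form a set of density zero. For every other large $n$, we obtain a positive integer $M\le\exp(O(n\ln\ln n/\ln n))$ with $\|M/k\|\le\theta/2$ for all $k\le n$ and

$$\zeta:=-S_n(M)\ge\exp(-O(n/\ln n)).$$

Let $b_k=M/k-\langle M/k\rangle$. Then $s=MH_n+\zeta-1$, and

$$\theta(s/k+1)-b_k=\langle M/k\rangle+\theta(1-1/k)+\theta\zeta/k\ge\theta\zeta/n.$$

Here we used $\langle M\rangle=0$ for $k=1$, and $\langle M/k\rangle\ge-\theta/2$ for $k\ge2$. So (6) holds with $\mu=\theta\zeta/n$. Since $s\le MH_n+n$, statement (b) follows from (7). ∎

The uncertainty that remains about the size of $\delta_n$ is purely arithmetic. Let $\theta_n^*$ be the supremum of all $\theta\in(0,1)$ such that

$$\sum_{k=1}^n\lceil\theta(s/k+1)\rceil\le n+s\qquad\text{for all integers }s\ge0.\tag{8}$$

**Theorem 4.7.** *Fix $\varepsilon\in(0,1)$. For all sufficiently large $n$,*

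$$0\le\alpha_n-\theta_n^*\le\delta_n\exp\left(-(1-\varepsilon)\frac n{\ln n}\right).$$

*In particular, $\delta_n=(1+o(1))(1/H_n-\theta_n^*)$.*

*Proof.* Suppose that $\theta$ satisfies (8). If $c_k(n+s)<\theta(s/k+1)$ under $\pi^\theta$, then Lemma 4.2 gives $x<\theta s$ with

$$s+1\le G_\theta(x)\le\sum_{j=1}^n\big(\lceil\theta(s/j+1)\rceil-1\big)\le s,$$

a contradiction. By Lemma 4.1, $\pi^\theta$ has guarantee at least $\theta$ for every $m$. Hence $\theta\le\alpha_n$.

Conversely, let $X=\exp((1-\varepsilon/2)n/\ln n)$ and $\theta=\alpha_n-n^2\eta/X$. This number is positive for large $n$ by Theorem 4.5. If $s\ge X$, then $\theta(s/k+1)\le\alpha_n(s/k+1)-k\eta$ for every $k$, so the inequality in (8) follows from Lemma 4.4. If $s<X$, then, since $\theta\le1/H_n$, its left side is at most $n+G_{1/H_n}(s/H_n)$. This is at most $n+s$ by Theorem 3.1.

Thus $\theta$ satisfies (8), and $\alpha_n-\theta_n^*\le n^2H_n\delta_n/X$. The claimed bound follows for large $n$. ∎

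Finally, we give bounds for every number of agents and goods. The case $m=n$ is trivial, as $\alpha_{n,n}=1$. When $K=n$ below, the positive part is the guarantee $1/(H_n+1)$ of [2, 10].

**Theorem 4.8.** *Let $m>n\ge2$, and let $K$ be the largest integer with $1\le K\le n$ and $KH_K\le m-n$. Then*

$$H_K-1<\frac1{\alpha_{n,m}}\le H_K+1.$$

*Proof.* Take an optimal sequence in $\Pi_{n,m}$, and apply Lemma 4.3 to the levels $1,\dots,K$. Each of the other agents has at least one turn, so

$$\alpha_{n,m}(m-n)H_K\le m-n+K\le(m-n)(1+1/H_K).$$

Hence $1/\alpha_{n,m}\ge H_K^2/(H_K+1)>H_K-1$.

For the other inequality, let $\theta=1/(H_K+1)$, and suppose that $\pi^\theta$ has guarantee less than $\theta$. By Lemmas 4.1 and 4.2, there are $1\le s\le m-n$ and $0<x<\theta s$ with $G_\theta(x)\ge s+1$. The $k$-th term of $G_\theta(x)$ is nonzero only if $k\le x/(1-\theta)<s/H_K$. The terms with $k\le K$ therefore sum to at most

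$$xH_K+\theta s/H_K<\theta s(H_K+1)=s.$$

If $K=n$, this is already a contradiction. Otherwise, the maximality of $K$ gives $s<(K+1)H_{K+1}\le(K+2)H_K$, so the terms with $k\ge K+2$ vanish. The term with $k=K+1$ is at most $1$, because

$$\frac x{K+1}+\theta<\theta(H_{K+1}+1)<2.$$

Thus $G_\theta(x)<s+1$, again a contradiction. ∎

## 5 Conclusion

We have shown that the best MMS guarantee of picking sequences, and of all deterministic ordinal algorithms, is $1/H_n-\exp(-n^{1-o(1)})$. A guarantee of this form is achieved by a single explicit sequence that does not depend on the number of goods.

Two questions remain open. First, for almost all $n$, our bounds place $\ln(1/\delta_n)$ between $(1-o(1))n/\ln n$ and $O(n\ln\ln n/\ln n)$. We suspect that the larger order is correct, since the pigeonhole argument pays for each prime $p\in(n/2,n]$ with a factor of order $\ln n$ and we see no way to avoid this cost. Second, we do not know whether the exceptional set in Theorem 4.6(b) can be removed. By Theorem 4.7, both are questions about the inequalities (8) alone.
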